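\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pt}{\partial}
\newcommand{\ti}{\tilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sM}{\mathsf M}
\newcommand{\bu}{\mathbf u}
\newcommand{\LR}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Failure of scattering in $L^2$]{Failure of scattering in $L^2$ up to the cubic power for one-dimensional nonlinear Schr\"odinger equations}
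\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional nonlinear Schr\"odinger equation with nonlinearity $\mu|u|^pu$ and an external potential. In the defocusing case we prove, for $1\le p\le2$, that a solution which decomposes in $L^2$ into a localized wave and a free wave has no free part. No regularity or decay is assumed. This extends a theorem of Murphy and Nakanishi to the rest of the long-range regime. We also treat the focusing cubic equation.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{nls}
i\pt_tu+\pt_x^2u=Vu+\mu F(u),\qquad F(u)=|u|^pu,
\end{equation}
on $\R_t\times\R_x$, with $\mu\in\R\setminus\{0\}$. The long-range powers are $0<p\le2$, or $0<p\le\frac2d$ in dimension $d$.

The potential may be complex and time-dependent. Writing $\M$ for the finite complex measures, we assume
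\begin{equation}\label{V}
\begin{gathered}
V=V_1+V_2,\quad V_1\in L^\infty_{t,x},\quad V_2\in L_t^\infty\M,\\
\|V_1(t)\|_\infty=o(t^{-p/2}),\qquad V_1=0\ \text{ if }p=2.
\end{gathered}
\end{equation}
As part of \eqref{V}, we require a closed null set $\Sigma\subset\R$ such that, for each compact $J$ disjoint from $\Sigma$, $V_2(t)$ vanishes on $2tJ$ for large $t$. Examples are compactly supported measures, such as the delta potential, and finite sums of these moving at constant velocities.

Nonexistence of asymptotically free solutions goes back to Strauss \cite{Strauss}, who used an argument of Glassey \cite{Glassey}. Murphy and Nakanishi \cite{MN} considered the more general behavior
\begin{equation}\label{dec}
u(t)=l(t)+e^{it\Delta}v_++o(1)\quad\text{in }L^2\text{ as }t\to\infty,
\end{equation}
where $v_+\in L^2$ and $l\in L^\infty_t(L^2\cap L^q)$ for some $q<2$. They proved that $v_+=0$ for long-range powers $p<1$, and for $p=1$ under a further condition on $l$ and $V$. See \cite{AIM} for star graphs. For $d=1$ and $1<p\le2$, Barab's theorem \cite{Barab} needs data in $H^1\cap\mathcal FH^1$, and passing $p=1$ without such hypotheses is described in \cite{MN} as a difficult problem. Our main result solves it for the defocusing sign.

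\begin{theorem}\label{T1}
Let $\mu>0$ and $1\le p\le2$, and assume \eqref{V}. If a forward-global solution of \eqref{nls} satisfies \eqref{dec}, then $v_+=0$.
\end{theorem}

Taking $V=l=0$, and using \cite{MN} for $p\le1$, we obtain the following statement. \emph{In every dimension and for every $0<p\le\frac2d$, no nonzero $L^2$ solution of the defocusing equation is asymptotically free in $L^2$.} The range of $p$ is optimal \cite{TY}. The example $u=e^{it\Delta}v_+$, $V=-\mu|u|^p$, with $v_+$ Gaussian, shows that $o(t^{-p/2})$ cannot be replaced by $O(t^{-p/2})$. For $p=2$ it also shows that $V\in L_t^\infty\M$ alone is not enough.

For the focusing cubic equation we use the condition that \cite{MN} imposes on $l$ at $p=1$. It holds for $l=0$ and for multi-solitons.

\begin{theorem}\label{T2}
Let $\mu<0$ and $p=2$, and assume \eqref{V}. Let $u$ be a forward-global solution satisfying \eqref{dec}. Suppose that there is a finite measure $\nu$, singular with respect to Lebesgue measure, such that
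\[
\limsup_{t\to\infty}\int|l(t,x)|^2\varphi(\tfrac x{2t})\,dx\le\int\varphi\,d\nu\qquad\text{for all }0\le\varphi\in C_c(\R).
\]
Then $v_+=0$.
\end{theorem}

The focusing equation with $1<p<2$ remains open. Also, \cite{MN} allows complex $\mu$, Hartree terms, and potentials without a support condition, and we do not extend those features.

Among recent works, Miyazaki \cite{Miyazaki} proves modified scattering for $\mu>0$, $\frac85<p<2$ and small weighted data. For the defocusing cubic equation with $V=0$, Chen \cite{Chen} gives an asymptotic representation of every $L^2$ solution, with amplitude determined by the transmission coefficient. We claim no priority in that special case.

The difficulty for $p>1$ is that the mass does not control $F(u)$ in $L^1_{\rm loc}$. Tall, fast waves of small mass might therefore cancel the term that drives Glassey's argument. For $p<2$ we show that, away from a small set, large values of $u$ contribute little to the \emph{low frequencies} of $F(u)$. The tool is the interaction Morawetz identity \cite{CKSTT}, in the bilinear form of Planchon and Vega \cite{PV}. From Ifrim and Tataru \cite{IT} we take the idea of applying it to translates of frequency-localized pieces, after writing nonlinear errors as fluxes. Their multilinear corrections are unavailable for our $F$, and we use approximation by plane waves and a stopping time instead. For $p=2$ we use the Lax pair of Zakharov and Shabat \cite{ZS}.

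Section~\ref{S2} contains notation and a lemma on high-to-low interactions. Section~\ref{S3} proves Theorem~\ref{T1} for $p<2$, and Section~\ref{S4} treats $p=2$ in both theorems.

\section{Preliminaries}\label{S2}

Solutions are distributional solutions in $C_tL^2\cap L^4_{t,\rm loc}C_b$. Under \eqref{dec}, $u$ is bounded in $L^2$, so the local theory \cite[Section 2]{MN} gives $\sup_{T>0}\|u\|_{L^4((T,T+1);L^\infty)}<\infty$. Put $\ti u(t,\xi)=(2it)^{1/2}e^{-it\xi^2}u(t,2t\xi)$, and define $\ti l$ likewise. Then
\begin{equation}\label{tilde}
i\pt_t\ti u+\tfrac1{4t^2}\pt_\xi^2\ti u=V(t,2t\xi)\ti u+\mu(2t)^{-p/2}F(\ti u).
\end{equation}
As in \cite{MN}, $\ti u-\ti l\to\hat v_+$ in $L^2$ and $\|\ti l\|_q\to0$. Hence
\begin{equation}\label{conv}
\sup_t\|\ti u(t)\|_2<\infty,\qquad\ti u(t)\to\hat v_+\ \text{ in }L^1_{\rm loc}.
\end{equation}
Theorem~\ref{T1} uses \eqref{dec} only through \eqref{conv}.

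The letters $K,M,N$ range over $1,2,4,\dots$. Fix a smooth even $\phi$ with $1_{[-1,1]}\le\phi\le1_{[-2,2]}$. Let $D=-i\pt_x$, $P_{\le N}=\phi(D/N)$, $P_N=P_{\le N}-\phi(2D/N)$, $u_{\le N}=P_{\le N}u$ and $u_N=P_Nu$. We write $\sM$ for the maximal operator, and use the Littlewood--Paley and vector-valued maximal inequalities \cite{Stein}. The number $\delta>0$ is arbitrarily small and may change from line to line.

Let $k_N(y)=cN\LR{Ny}^{-100}$ have integral one, and put
\[
\|f\|_{N,x}^2=\int|f(x+y)|^2k_N(y)\,dy.
\]
Convolution with a Schwartz kernel at scale $1/N$ is bounded for this norm. If $f$ has frequencies $O(M)$, then $|f(x+y)|\lesssim\LR{My}^{50}\|f\|_{M,x}$, and $\|f\|_{N,x}\lesssim\|f\|_{M,x}$ for $N\ge M$. Define
\begin{align*}
A_N&=\|u_{\le N}\|_{N,x},&a_N&=\|u_N\|_{N,x},\\
\tau_N&=\|\tfrac DNu_{\le N}\|_{N,x},&d_N&=\min_{\xi\in\R}\|(\tfrac DN-\xi)u_{\le N}\|_{N,x},
\end{align*}
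and let $\xi_N(x)$ be the minimizer ($0$ if $u_{\le N}\equiv0$). Then
\begin{gather*}
d_N,\ |\xi_N|A_N\le\tau_N\lesssim A_N\lesssim\sM u,\qquad a_N\lesssim A_N\lesssim A_{2N},\qquad d_N\lesssim d_{2N},\\
\sum_N\int(a_N^2+\tau_N^2)\,dx\lesssim\|u\|_2^2.
\end{gather*}
For $M\le N$, the choice $\xi=M\xi_M/N$ gives
\begin{equation}\label{rec}
d_N\lesssim\tfrac MNd_M+\sum_{M<K\le N}\tfrac KNa_K,
\end{equation}
and the same holds with $\tau$ in place of $d$.

When $x$ is fixed and $y$ is a displacement, we allow $O(\cdot)$ to hide a power of $\LR{Ny}$, which Schwartz kernels absorb. Integrating $(D-N\xi_N)u_{\le N}$ from $x$ to $x+y$, we find for $Q=1$, and then for $Q\in C_c^\infty$, that
\begin{equation}\label{plane}
Q(D/N)u_{\le N}(x+y)=Q(\xi_N)u_{\le N}(x)e^{iN\xi_Ny}+O(d_N).
\end{equation}
Also $|\pt_x|u_{\le N}||\lesssim Nd_N$. Thus $d_N$ measures the distance to a plane wave. It is controlled by
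\[
b_N(x,x')^2=N^{-2}\iint\bigl|(\pt_y+\pt_z)[u_{\le N}(y)\bar u_{\le N}(z)]\bigr|^2k_N(y-x)k_N(z-x')\,dy\,dz.
\]
Indeed, splitting $Du_{\le N}$ into parts parallel and orthogonal to $u_{\le N}$ in each of the two Hilbert spaces, we get
\begin{equation}\label{b}
b_N(x,x)\ge A_Nd_N,\qquad b_N(x,x')\ge A_N(x)A_N(x')|\xi_N(x)-\xi_N(x')|.
\end{equation}
For $p<2$ put $\gamma=(2-p)/4$ and
\[
\beta_N(x)^2=\int_{|h|\le1}b_N(x,x+h)^2N\LR{Nh}^{-1-\gamma}\,dh.
\]
Since $b_N(x,x+h)\sim b_N(x,x)$ for $|h|\le1/N$, we have $A_Nd_N\lesssim\beta_N$.

\begin{lemma}\label{HL}
Let $r\ge1$. Suppose that $G(e^{i\theta}z)=e^{i\theta}G(z)$, and that the real differential satisfies $G'(0)=0$ and $|G'(z)-G'(w)|\lesssim(|z|+|w|)^{r-1}|z-w|$. For $N\ge16$ set
\[
E_N[G]=P_{\le N/8}\bigl(G(u_{\le N})-G(u_{\le N/2})\bigr),\qquad\ti a_N=\sum_{N/8\le M\le N}a_M.
\]
Then $|E_N[G]|\lesssim A_N^{r-1}d_N\ti a_N$.
\end{lemma}

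\begin{proof}
Fix $x$ and let $z=u_{\le N}(x)$, $\xi=\xi_N$. Write the difference as $\int_0^1G'(u_{\le N/2}+\theta u_N)u_N\,d\theta$. By \eqref{plane} and gauge covariance, at $x+y$ it equals
\[
c_1u_N+c_2e^{2iN\xi y}\bar u_N+O(A_N^{r-1}d_Na_N),\qquad|c_2|\lesssim|z|^r,
\]
with constants $c_1,c_2$. The operator $P_{\le N/8}$ annihilates the first term, and also the second if $|\xi|\le\frac18$. If $|\xi|>\frac18$, then \eqref{plane} gives $|z|\lesssim\ti a_N+d_N$. Moreover $u_N=c_3e^{iN\xi y}+O(d_N)$, where $c_3=0$ unless $|\xi|\ge\frac12$, so $c_3$ does not contribute. The second term therefore contributes $O(|z|^r\min\{a_N,d_N\})$, which is acceptable.
\end{proof}

\section{Proof of Theorem~\ref{T1} for $p<2$}\label{S3}

Let $1\le p<2$, and put $F_\Lambda(z)=(1-\phi(|z|/\Lambda))F(z)$. The main step is the following estimate.

\begin{proposition}\label{P}
Let $1\le\m\le L$ and $\frac12\le c(t)\le2$. Suppose that $u\in C([0,1];L^2)\cap L^4_tL^\infty_x$ solves
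\[
i\pt_tu+\pt_x^2u=c(t)F(u)+e_1+e_2,
\]
where $\|u\|^2_{L^\infty_tL^2_x}+\|e_1\|^2_{L^2_{t,x}}\le\m$, $\|e_2\|_{L^1_t\M}\le L^2$, and $e_2=0$ for $|x|<4L$. Then there is $\Omega\subset[-L,L]$ such that, for all $\Lambda\ge1$,
\[
|[-L,L]\setminus\Omega|\le C\m,\qquad\int_0^1\!\!\int_\Omega|P_{\le1}F_\Lambda(u)|\,dx\,dt\le C\Lambda^{p-2}\m.
\]
The constant $C$ depends only on $p$.
\end{proposition}

\subsection{Deduction of the theorem}
Suppose $v_+\ne0$. Choose $\xi_0$ and $r,\eps_0>0$ such that $[\xi_0-4r,\xi_0+4r]$ misses $\Sigma$, and $\eps_0\le|\hat v_+|\le\eps_0^{-1}$ on a subset of $[\xi_0-r,\xi_0+r]$ of measure $2\eps_0r$. For small $\eps$ and large $T$ put
\[
\theta=\mu^{-1}\eps^p(2T)^{p/2},\qquad\ell=\theta^{1/2}/(2T),\qquad L=r/\ell,
\]
and
\[
U(s,y)=\eps\ti u(t,\xi_0+\ell y),\qquad t^{-1}=T^{-1}-\theta sT^{-2},\quad0\le s\le1.
\]
By \eqref{tilde}, $U$ solves the equation of Proposition~\ref{P} with $c=(t/T)^{2-p/2}\to1$ as $T\to\infty$. The term $e_1$ comes from $V_1$ and is $o(L^{1/2})$ in $L^2$. The term $e_2$ comes from $V_2$ and vanishes for $|y|<4L$. Its norm is $O(\ell^{-1}T^{-1/2}\theta)=o(L^2)$, since $L\sim T^{1-p/4}$. We may take $\m=C_1\eps^2L$, with $C_1$ independent of $\eps$ and $T$. Fix $\eps<\eps_0$ so small that $\m\le L$ and $C\m\le\eps_0L$.

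Let $z(y)=\eps\hat v_+(\xi_0+\ell y)$. By \eqref{conv}, $U(s)-z$ is $o(L)$ in $L^1(|y|\le2L)$ and $O(L^{1/2})$ in $L^2$, uniformly in $s$. For fixed $\Lambda$ the function $F-F_\Lambda$ is Lipschitz. Since $\ell\to0$, Plancherel's theorem gives
\[
\|\pt_y^2P_{\le1}z\|_2+\|(1-P_{\le1})(F-F_\Lambda)(z)\|_2=o(L^{1/2}).
\]
Apply $P_{\le1}$ to the equation and integrate in $s$. This shows that $\int_0^1cP_{\le1}F(U)\,ds$ is $o(L)$ in $L^1([-L,L])$. Hence
\[
\eps_0(\eps\eps_0)^{p+1}L\le\int_\Omega|(F-F_\Lambda)(z)|\,dy\le2C\Lambda^{p-2}L+o(L).
\]
This is false when $\Lambda$ and then $T$ are large. It remains to prove the proposition.

\subsection{A stopping scale}
Put $n_N=\min\{N,L\}$ and $\om=(L^{-1}+\phi(x/2L))^{10}$. Then
\[
\om(x+y)\lesssim\LR y^{10}\om(x),\qquad|\om'|\lesssim L^{-1}\om^{9/10}\le\om.
\]
Let
\begin{equation}\label{stop}
\mathfrak s_K(x)=\sup_t\frac1K\int_{|y-x|\le200K}|u_{\le K}|^2+\sum_{N\ge K}\sup_t\frac1N\int_{|y-x|\le200N}|u_N|^2,
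\end{equation}
which is $O(\m/K)$. Let $\la_0(x)$ be the least $K$ such that $\mathfrak s_N(x)\le1$ for all $N\ge K$, and put
\[
\la(x)=\inf_y\bigl[\la_0(y)+|x-y|/100\bigr].
\]
This function is at least $1$, independent of time, and $\frac1{100}$-Lipschitz. If $K\ge2\la(x)$, the expression \eqref{stop} with $100$ in place of $200$ is at most $1$.

We claim that
\begin{equation}\label{S1}
\int_{|y-x|\le r}|u_{\le N}|^2\lesssim r\quad\text{for }r\ge N+\la(x).
\end{equation}
Let $\Gamma^2\le\m$ be the best constant at $x$, over all $r$ and $N$. Write $u_{\le N}=P_{\le N}u_{\le K}$ with $K\sim C_1r$, and split $u_{\le K}$ at distance $100K$ from $x$. This gives $\Gamma\lesssim C_1^{1/2}+C_1^{-1}\Gamma$, and a large $C_1$ proves the claim.

In particular $A_N\lesssim N+\la$. So if $\la(x)\lesssim N$, then $u_{\le N}$, $u_N$ and their derivatives divided by $N$ are $O(N+|y|)$ at $x+y$. In an average at scale $1/N$ of a product of at most six such factors, the range $|y|>1$ therefore contributes $O(N^{-10})$. If there are at least two factors, it contributes $O(N^{-10}\m)$ after integration in $x$. We call these contributions \emph{tails}.

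Put $s_N=a_N+1_{N/8\le\la\le8N}A_N$, so that $\sum_N\int s_N^2\lesssim\m$. We have
\begin{align}
\int_{|y-x|\le5N}\Bigl(A_N^2+\sum_{M\le N}s_M^2\Bigr)&\lesssim n_N\quad\text{if }\la(x)\lesssim N,\label{S3e}\\
\sum_{N\gtrsim\la(x)}n_N^{-1}\int_{|y-x|\le5N}s_N^2&\lesssim1.\label{S2e}
\end{align}
For \eqref{S3e}, the bound by $L$ is global. For the bound by $N$, split $u_{\le2N}$ at distance $10N$ from $x$, apply the global bound to the inner part, and use \eqref{S1} for both parts. In \eqref{S2e}, the terms $N\ge L$ sum to $O(\m/L)$, and those with $N\sim\la(x)$ are covered by \eqref{S3e}. In the others $s_N=a_N$, and we use \eqref{stop} and the bound on tails.

Let $K(x)$ be the least dyadic number $\ge\la(x)$, and set
\[
S_N^2=A_{K(x)}^2+\sum_{K(x)<M\le N}a_M^2.
\]
Since $A_{2M}\sim A_M+a_{2M}$, changing $K(x)$ by a bounded factor changes $S_N$ by a bounded factor. With \eqref{rec}, this gives for $N\gtrsim\la(x)$
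\begin{equation}\label{sq}
\sum_{\la\lesssim M\le N}(a_M^2+\tau_M^2)\lesssim S_N^2,\qquad S_N(y)\sim S_N(x)\ \text{ if }|y-x|\le1/N.
\end{equation}

We will prove that $Z=X+Y+\Pi\lesssim\m$, where
\begin{gather*}
X=\sum_N\iint_{\la\le N}\om\beta_N^2,\qquad Y=\sum_N\iint_{\la\le N/16}\om S_{N/16}^2a_N^2,\\
\Pi=\sum_NN^{-2}\iint_{\la\le N}\om A_N^{p+4},
\end{gather*}
with integrals in $dx\,dt$ over $\R\times[0,1]$. Note that $Z<\infty$. Indeed, $X+\Pi\lesssim\m\int(1+\|u\|_\infty^4)\,dt$ and $Y\lesssim\|u\|_{L^4_{t,x}}^4$.

Call a quantity \emph{negligible} if it is at most $\delta Z+C_\delta\m$ for every $\delta>0$. Put $R=2^{12}$ and $q_N=N^{-2}A_{RN}^{p+2}$. By Young's inequality, the following are negligible for $2\le s<p+4$:
\begin{equation}\label{neg}
\sum_N\iint_{\la\le16N}\bigl(N^{-2}\om A_{RN}^s+\om^{1/2}q_N\bigr),\qquad\sum_{N\ge16}\iint\om\la^{-10}(1+A_N)d_N\ti a_N.
\end{equation}
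In the second sum use $A_N\lesssim\la$ if $N<\la$, and $A_Nd_N\lesssim\beta_N$ otherwise.

\subsection{Analysis of comparable frequencies}

\begin{lemma}\label{flux}
Let $Q_1,Q_2\in C_c^\infty$ be real, let $\mathfrak a=Q_1Q_2$, and suppose that $\mathfrak a'$ is constant near $0$. For $N\ge2$ put $f=u_{\le N}$ and $\cP=\frac p{p+2}|f|^{p+2}$, and write $Q_j$ for $Q_j(D/N)$. Then
\[
-i\bigl(Q_1F(f)\,\overline{Q_2f}-Q_1f\,\overline{Q_2F(f)}\bigr)=-N^{-1}\pt_x\cG+\cR,
\]
where $|\cG|\lesssim A_N^{p+2}$, $|\cG-\mathfrak a'(\xi_N)\cP|\lesssim A_N^{p+\gamma}\beta_N+A_N^2$, and
\[
\int_{\la\le N/2}\om|\cR|\,dx\le\int_{\la\le N}\om(\delta\beta_N^2+C_\delta\tau_N^2)\,dx.
\]
\end{lemma}

\begin{proof}
We drop the index $N$. Write $Q_jf(x)=\int\kappa_j(y)f(x+y/N)\,dy$ and $W=|f|^p$. The left side is
\[
-\frac iN\iint\kappa_1(y)\bar\kappa_2(z)\,\varrho\,\pt_x\bigl[(y-z)W+r\bigr]\,dy\,dz,
\]
where
\[
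\varrho=f(x+\tfrac yN)\bar f(x+\tfrac zN),\qquad r=\int_z^y[W(x+\tfrac sN)-W(x)]\,ds.
\]
By \eqref{plane}, $\varrho=|f|^2e^{i\xi(y-z)}+O(Ad)$ and $\pt_x\varrho=O(NAd)$. Also $r$ and $W'/N$ are $O(A^{p-1}d)$. Using $\varrho\,\pt_xr=\pt_x(\varrho r)-r\,\pt_x\varrho$, we obtain
\[
-N^{-1}g\,\pt_x\cP+N^{-1}\pt_xO(A^{p+1}d)+O(A^pd^2),\qquad g=\mathfrak a'(\xi(x)).
\]
The last two terms are acceptable, since $A^pd^2\le\delta\beta^2+C_\delta\tau^2$.

Split $\cP=\cP_0+\sum_\alpha\cP_\alpha$ by smooth cutoffs in $|f|$. Here $\alpha\ge1$ is dyadic, $\cP_0$ is supported in $|f|\le1$, and $\cP_\alpha$ in $\alpha/2\le|f|\le2\alpha$. Put $\mathfrak a'(0)\cP_0$ into $\cG$. The corresponding remainder is $O(\xi^2Ad)=O(\tau^2)$.

For each $\alpha$ take a partition of unity $\eta_k$ on open intervals $I_k$ of length $\ell=\min\{1,\alpha/N\}$, with bounded overlap and $|\eta_k'|\lesssim1/\ell$. Let $J$ run over the components of $I_k\cap\{\alpha/4<|f|<4\alpha\}$. The functions $\cP_J=1_J\eta_k\cP_\alpha$ are Lipschitz, and each point lies in boundedly many $J$, counting all $\alpha$. With $g_J$ the mean of $g$ on $J$,
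\[
g\,\pt_x\cP_\alpha=\pt_x\sum_Jg_J\cP_J+\sum_J(g-g_J)\pt_x\cP_J.
\]
We put $\sum g_J\cP_J$ into $\cG$. For $x,y\in J$, \eqref{b} and $\mathfrak a''(0)=0$ give
\[
|g(x)-g(y)|\lesssim\alpha^{-2}b(x,y)\min\{1,\alpha^{-1}(\tau(x)+\tau(y))\}.
\]
Also $|J|^{-1}\int_Jb(x,y)^2\,dy\lesssim\alpha^\gamma\beta(x)^2$. For $|J|\ge1/N$ this follows from $N|J|\le\alpha$. For shorter $J$ it follows from $b(x,y)\sim b(x,x)$. Using the symmetry of $b$, we conclude that
\[
|g-g_J|\lesssim\alpha^{\gamma-2}\beta\ \text{ on }J,\qquad\int_J|g-g_J|\lesssim\alpha^{\gamma-3}\int_J\tau\beta.
\]
The first bound gives the estimate for $\cG$. If $J$ meets $\{\la\le N/2\}$, then $\alpha\lesssim N$, so $N^{-1}|\pt_x\cP_J|\lesssim\alpha^{p+1}(d+1)$. Thus
\[
N^{-1}\int_J|g-g_J||\pt_x\cP_J|\lesssim\alpha^{p-2+\gamma}\int_J(\alpha d+\tau)\beta.
\]
Since $p+\gamma<2$, $\alpha d\lesssim\beta$ and $d\le\tau$, the right side is at most $\int_J(\delta\beta^2+C_\delta\tau^2)$. Finally, $\om$ is comparable to a constant on $J$, and we sum over $J$.
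\end{proof}

Now let $f=Qu$ with $Q\in\{P_N,P_{\le N}\}$. Then
\[
(i\pt_t+\pt_x^2)f=cQF(u_{\le RN})+Qe,\qquad e=c\sum_{N'>RN}E_{N'}[F]+e_1+e_2.
\]
Put $\rho=|f|^2$, $j=2\Im(\bar ff_x)$ and $T=4|f_x|^2-\rho_{xx}$. Lemma~\ref{flux} at frequency $RN$ gives
\begin{equation}\label{laws}
\pt_t\rho+\pt_x(j+N^{-1}\cG_0)=\cR_0,\qquad\pt_tj+\pt_x(T+\cG_1)=N\cR_1,
\end{equation}
with $|\cG_0|+|\cG_1|\lesssim A_{RN}^{p+2}$. The size $\cR_Q=|\cR_0|+|\cR_1|$ of the remainders is bounded by the remainders of the lemma plus
\begin{equation}\label{src}
C(|f|+|f_x|/N)(|Qe|+|\pt_xQe|/N).
\end{equation}

Write $Q=Q(D/N)$, $\mathfrak a=Q^2$ and $\eta=R\xi_{RN}$. The main terms of $\cG_0$ and $\cG_1$ are $c\,\mathfrak a'(\eta)\cP$ and $c\,(2\eta\mathfrak a)'(\eta)\cP$. By \eqref{plane}, those of $\rho$ and $j/N$ are $\mathfrak a(\eta)|u_{\le RN}|^2$ and $2\eta\mathfrak a(\eta)|u_{\le RN}|^2$. In $\cG_1\rho-\cG_0j/N$ the terms with $\mathfrak a'$ cancel, leaving $2c\,\mathfrak a(\eta)^2\cP|u_{\le RN}|^2$. Since $|Q|\le1$ and $c\ge\frac12$, there is $c_0>0$ such that
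\begin{equation}\label{pos}
\cG_1\rho-N^{-1}\cG_0j\ge c_0|f|^{p+4}-C\bigl(A_{RN}^{p+2+\gamma}\beta_{RN}+A_{RN}^4\bigr).
\end{equation}
This is the only place in this section where the sign of $\mu$ matters.

\subsection{Analysis of high frequencies}
To sum the remainders without a logarithmic loss, we use a variant of the classical good-$\la$ argument for square functions.

\begin{lemma}\label{good}
Fix $t$ and $n\ge2$. Let $g_M$ have frequencies in $M/2\le|\xi|\le2M$ and satisfy $|g_M|\lesssim a_M$. There is $\Theta\ge0$ with $\|\Theta\|_n^n\lesssim\m$ such that, for all $N$,
\[
\Bigl|\sum_{\la/32\le M\le N}g_M\Bigr|\lesssim(1+\Theta)(1+S_N).
\]
\end{lemma}

\begin{proof}
Choose $\psi\in C_c^\infty(-1,1)$ of mean zero with $\hat\psi\ne0$ on $\frac14\le|\xi|\le4$, and let $\psi_M=M\psi(M\cdot)$. Then $g_M=\psi_M*\ti g_M$ with $|\ti g_M|\lesssim a_M$. For dyadic $\Lambda\ge1$, let $g_M^\Lambda$ be the restriction of $\ti g_M$ to $\{\la\le64M,\ S_M\le C_1\Lambda\}$, and put
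\[
h_\Lambda=\sup_{M_1\le M_2}\Bigl|\sum_{M_1\le M\le M_2}\psi_M*g_M^\Lambda\Bigr|.
\]
The partial sum up to $N$ differs from $P_{\le N}$ of the full sum by $O(\sum_M\min\{\frac MN,\frac NM\}\sM g_M^\Lambda)$. So the Littlewood--Paley and maximal inequalities give
\[
\|h_\Lambda\|_n^n\lesssim\int\Bigl(\sum_M|g_M^\Lambda|^2\Bigr)^{n/2}\lesssim\Lambda^{n-2}\m,
\]
because $\sum|g_M^\Lambda|^2\lesssim\min\{\Lambda^2,\sum a_M^2\}$ by \eqref{sq}. If $S_N(x)\le\Lambda$ and $C_1$ is large, \eqref{sq} shows that $g_M(x)=\psi_M*g_M^\Lambda(x)$ for $\la(x)/32\le M\le N$. Take $\Theta=\sup_\Lambda h_\Lambda/\Lambda$.
\end{proof}

\begin{lemma}\label{rem}
If $\epsilon_N(t,x)\ge0$ and $\sum_N\sup_{|y-x|\le1}\epsilon_N(t,y)\lesssim1$, then
\[
\sum_N\frac{n_N}N\iint_{\la\le16N}\om\,(\cR_{P_N}+\epsilon_N\cR_{P_{\le N}})
\]
is negligible.
\end{lemma}

\begin{proof}
The remainders from Lemma~\ref{flux} are negligible, so consider \eqref{src}. The term $e_1$ contributes $O(\m)$, by orthogonality for $P_N$ and by $\int\sM u\,\sM e_1$ for $P_{\le N}$. Since $\om=L^{-10}$ on the support of $e_2$, that term contributes $O(\sum_N\frac{n_N}N(NL)^{1/2}L^{-8})=O(1)$.

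For the remaining term, write the absolute values as pairings and interchange the sums. We must bound
\begin{equation}\label{pair}
\sum_N\iint|E_N[F]|\,\Bigl|\sum_{M<N/R}\Phi_M\Bigr|,\qquad\Phi_M=\ti Q_M(\om\sigma_M).
\end{equation}
Here $\ti Q_M$ is $Q$ or $DQ/M$ at frequency $M$, and $\sigma_M$ is supported in $\{\la\le16M\}$. It is bounded by $|f|+|f_x|/M$, times $\epsilon_M$ if $Q=P_{\le M}$. We claim that
\begin{equation}\label{Phi}
\Bigl|\sum_{M\le N}\Phi_M\Bigr|\lesssim\om\bigl[\la^{-10}+1_{\la\le32N}(1+\Theta)(1+S_N)\bigr],
\end{equation}
where $\|\Theta(t)\|_n^n\lesssim\m$ and $n=4/(2-p)$.

If $M<\la(x)/32$, the support of $\sigma_M$ is at distance at least $\la(x)$ from $x$, and $|\sigma_M|\lesssim M$. Thus $|\Phi_M|\lesssim\om(M\la)^{-10}$. Now let $M\ge\la(x)/32$. If $Q=P_M$, then $\Phi_M=\om\ti Q_M\sigma_M+O(\om a_M/M)$, and Lemma~\ref{good} applies to $\ti Q_M\sigma_M$. If $Q=P_{\le M}$, then
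\[
|\Phi_M(x)|\lesssim\om\Bigl[M^{-10}+(|u_{\le M}(x)|+\tau_M(x))\sup_{|y-x|\le1}\epsilon_M(y)\Bigr].
\]
In this case we use \eqref{sq} and apply Lemma~\ref{good} to $g_M=u_M$. This proves \eqref{Phi}.

Insert \eqref{Phi} and Lemma~\ref{HL} into \eqref{pair}. The term $\la^{-10}$ is negligible by \eqref{neg}. Since $R=2^{12}$, Cauchy--Schwarz bounds the other term by
\[
C(Y+\m)^{1/2}\Bigl(\sum_N\iint_{\la\le N}\om A_N^{2p-2}(1+\Theta)^2d_N^2\Bigr)^{1/2}.
\]
We have $A_N^{2p-2}(1+\Theta)^2\le\delta A_N^2+C_\delta(1+\Theta^{n/2})$. Put $\mathcal D=\sum_{N\ge\la}d_N^2$. By \eqref{rec} and \eqref{sq},
\[
\mathcal D^2\lesssim\sum_{M\ge\la}d_M^2\Bigl(d_M^2+\sum_{N>M}a_N^2\Bigr)\lesssim\sum_{N\ge\la}A_N^2d_N^2+\sum_{N\ge16\la}S_{N/16}^2a_N^2.
\]
So $\iint\om\mathcal D^2\lesssim Z$, and $\iint\om\mathcal D\,\Theta^{n/2}$ is negligible. The lemma follows.
\end{proof}

\subsection{The interaction Morawetz estimate}
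At frequency $M$ we consider two pairs $(f,\zeta)$, with $\zeta(x)$ smooth, $0\le\zeta\le1$ and $\zeta^{(k)}=O(M^{-k})$:
\begin{itemize}
\item $f=u_M$ and $1_{\la\le4M}\le\zeta\le1_{\la\le8M}$;
\item $f=u_{\le M}$ and $1_{M/4\le\la\le4M}\le\zeta\le1_{M/8\le\la\le8M}$.
\end{itemize}
For $N\ge M$ and $|h|\le3$, let $g=u_N(\cdot+h)$. If $N=M$ we also allow $g=u_{\le N}(\cdot+h)$. Let $g^*$ be the corresponding translate of $a_N$ or $A_N$. Summing over these choices and all frequencies, set
\[
W=\sum N^{-2}\sup_h\iint\om\zeta|\pt_x(f\bar g)|^2,\qquad W'=\sum M^{-2}\iint\om\zeta|f|^{p+4}.
\]

We first check that
\begin{equation}\label{red}
X+Y\lesssim W+\m,\qquad\Pi\lesssim W'+\m.
\end{equation}
Expand the averages defining $\beta_N$, $S_N$, $a_N$ and $A_N$, using Jensen's inequality for $\Pi$. The tails contribute $O(\m)$, and what remains involves only shifts of length at most one.

For $X$ and $\Pi$ we are then at a point with $\la\le2N$. Choose $K\le N$ with $K/2<\la\le2K$. Writing $u^h=u(\cdot+h)$, we have $u_{\le N}=u_{\le K}+\sum_{K<M\le N}u_M$ and
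\[
u_{\le N}\bar u^h_{\le N}=u_{\le K}\bar u^h_{\le K}+\sum_{K<M\le N}\bigl(u_M\bar u^h_{\le M}+(u_{\le M}-u_M)\bar u_M^h\bigr).
\]
After a translation and conjugation, every term is of a type counted in $W$ or $W'$. H\"older's inequality in $M$ costs a factor $N/M$, which leaves a geometric sum in $N$.

For $Y$, the products $f\bar g$ have $M\le N/16$, and hence frequencies of size $N$. So $f\bar g$ is the convolution of $N^{-1}\pt_x(f\bar g)$ with a Schwartz kernel at scale $1/N$. This proves \eqref{red}.

Now fix a choice of $h$ for each term of $W$, and define
\begin{gather*}
I=N^{-2}\iint_{x>y}\kappa(x,y)\bigl[j_f(x)\rho_g(y)-\rho_f(x)j_g(y)\bigr]\,dx\,dy,\\
\kappa=\frac{\om(x)\om(y)}{\om(x)+\om(y)}\,\zeta(x)\,\phi\Bigl(\frac{2(x-y)}N\Bigr).
\end{gather*}
We use \eqref{laws} and the identity
\[
T_f\rho_g+\rho_fT_g-2j_fj_g=4|\pt_x(f\bar g)|^2-(\rho_f\rho_g)_{xx}.
\]
They give
\begin{equation}\label{mor}
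\frac{dI}{dt}=\frac1{2N^2}\int\om\zeta\bigl[4|\pt_x(f\bar g)|^2-(\rho_f\rho_g)_{xx}+\mathcal B\bigr]\,dx+\mathcal O,
\end{equation}
where
\[
\mathcal B=\cG_1^f\rho_g+\rho_f\cG_1^g-M^{-1}\cG_0^fj_g-N^{-1}j_f\cG_0^g,
\]
and $\mathcal O$ collects the terms containing $\nabla\kappa$ or a remainder.

We have $n_M|\kappa_x|+n_N|\kappa_y|\lesssim\min\{\om(x),\om(y)\}^{1/2}$ and $M/n_M\le N/n_N$. Hence $|I|+|\mathcal O|$ is bounded by a constant times
\begin{multline*}
\frac1{n_N}\iint_{\operatorname{supp}\kappa}\Bigl\{\bigl[s_M^2+\om^{1/2}q_M+\tfrac{n_M}M\om\cR_f\bigr](x)\,g^*(y)^2\\
+s_M(x)^2\bigl[\om^{1/2}q_N+\tfrac{n_N}N\om\cR_g\bigr](y+h)\Bigr\}\,dx\,dy,
\end{multline*}
where $\cR_f,\cR_g$ are the relevant $\cR_Q$. In the first line, integrate in $y$ and sum in $N$, using \eqref{S3e} and \eqref{S2e}. In the second, integrate in $x$ and sum in $M$, using \eqref{S3e}. Then apply \eqref{neg} and Lemma~\ref{rem}. For $f=u_{\le M}$ we take $\epsilon_M=1_{M/8\le\la\le8M}$. For $g=u_{\le N}(\cdot+h)$ we take
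\[
\epsilon_N(y)=1_{\la(y)\le16N}\,n_N^{-1}\int_{|x-y|\le4N}s_N^2\,dx,
\]
which is admissible by \eqref{S2e}. Thus the sum of all $|I(0)|+|I(1)|+\int_0^1|\mathcal O|\,dt$ is negligible.

On the support of $\zeta$, \eqref{S3e} gives $\rho_f\lesssim Mn_M$. After two integrations by parts, the term $(\rho_f\rho_g)_{xx}$ in \eqref{mor} therefore contributes $O(MN^{-2}\m)$, which is summable. By Young's inequality,
\[
N^{-2}|\mathcal B|\lesssim(M/N)^{1/5}\bigl[M^{-2}A_{RM}(x)^{p+4}+N^{-2}A_{RN}(x+h)^{p+4}\bigr].
\]
Integrating \eqref{mor} and summing, we obtain $W\le C\Pi+\delta Z+C_\delta\m$.

Next take only the terms with $g=f$, and bound $\mathcal B$ from below by \eqref{pos}. On the support of $\zeta$ we have $A_{RN}\lesssim N$, so
\[
N^{-2}A_{RN}^{p+2+\gamma}\beta_{RN}\le\delta\beta_{RN}^2+C_\delta N^{-2}A_{RN}^{2p+2+2\gamma}.
\]
As $2p+2+2\gamma<p+4$, \eqref{neg} shows that $W'$ is negligible. By \eqref{red}, so is $Z$. Since $Z<\infty$, we conclude that $Z\lesssim\m$. In particular, every negligible quantity is $O(\m)$.

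\subsection{Conclusion of the proof of Proposition~\ref{P}}
Let $\Omega=\{x\in[-L,L]:\la_0(x)=1\}$. In estimating its complement we may assume $\m\le L/1000$. Suppose $|x|\le L$ and $\la_0(x)=2K$, so that $\mathfrak s_K(x)>1$. For $K\le N\le L/400$, we have $\om\ge1$ and $\la\le6N$ within distance $400N$ of $x$. Testing the first law in \eqref{laws} against $\phi((y-x)/200N)$ gives
\begin{equation}\label{mass}
\sup_t\int_{|y-x|\le200N}|Qu|^2\lesssim\int_0^1\!\!\int_{|y-x|\le400N}\om\,(B^2+q_N+\cR_Q),
\end{equation}
where $B=a_N$ for $Q=P_N$, and $B=\sM u$ for $Q=P_{\le N}$.

Consider first the points where the sum in \eqref{stop} exceeds $\frac12$. Integrate that sum in $x$. The terms $N>L/400$ contribute $O(\m)$ directly. The others do so by \eqref{mass}, \eqref{neg} and Lemma~\ref{rem}. So these points form a set of measure $O(\m)$.

At the remaining points the first term of \eqref{stop} exceeds $\frac12$, so $K\le2\m$. By Vitali's lemma there are disjoint intervals $\{|y-x_i|\le401K_i\}$, centered at such points, whose fivefold dilates cover them. Let $\epsilon_N$ be the indicator of the union of the intervals $\{|y-x_i|\le400K_i\}$ with $K_i=N$. Then \eqref{mass}, \eqref{neg} and Lemma~\ref{rem} give $\sum K_i\lesssim\m$. Hence $|[-L,L]\setminus\Omega|\lesssim\m$.

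Finally, $|F_\Lambda''(z)|\lesssim\Lambda^{p-2}|z|$, so Lemma~\ref{HL} applies to $\Lambda^{2-p}F_\Lambda$ with $r=2$. Also
\[
P_{\le1}F_\Lambda(u)=P_{\le1}\Bigl(F_\Lambda(u_{\le8})+\sum_{N\ge16}E_N[F_\Lambda]\Bigr).
\]
Since $\la=1\le\om$ on $\Omega$, we have $\int_\Omega|P_{\le1}H|\lesssim\int\om\la^{-10}|H|$ for any $H$. Therefore, by \eqref{neg},
\[
\int_0^1\!\!\int_\Omega|P_{\le1}F_\Lambda(u)|\lesssim\Lambda^{p-2}\iint\om\la^{-10}\Bigl(\la|u_{\le8}|^2+\sum_{N\ge16}A_Nd_N\ti a_N\Bigr)\lesssim\Lambda^{p-2}\m.
\]
This proves Proposition~\ref{P}, and with it Theorem~\ref{T1} for $p<2$.\qed

\section{Proof of Theorems~\ref{T1} and~\ref{T2} for $p=2$}\label{S4}

Multiplying $u$ by a constant, we may assume $\mu=2\sigma$ with $\sigma=\pm1$. Suppose $v_+\ne0$.

\subsection{Rescaling along a ray}
By scaling and Galilean invariance, the function
\[
u^{T,\xi}(t,x)=(2it)^{-1/2}e^{ix^2/4t}\,\ti u\bigl(Tt,\xi+\tfrac x{2t\sqrt T}\bigr)
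\]
solves the cubic equation with no potential near $[1,2]\times[-1,1]$. This holds for large $T$ and all $\xi$ in a given compact interval $J$ disjoint from $\Sigma$. Compare it with the free solution $w^\xi=\hat v_+(\xi)(2it)^{-1/2}e^{ix^2/4t}$. By \eqref{conv}, uniformly for $1\le t\le2$,
\[
\int_J\|u^{T,\xi}-w^\xi\|_{L^1(-1,1)}\,d\xi\to0,\qquad\int_J\|u^{T,\xi}-w^\xi\|^2_{L^2(-1,1)}\,d\xi\lesssim1.
\]
In Theorem~\ref{T2} the second integral is at most $C\nu(J)+o(1)$.

Choose $\eps_0>0$ so that $E=\{\eps_0\le|\hat v_+|\le\eps_0^{-1}\}$ has positive measure. For Theorem~\ref{T1}, fix $J$ with $|E\cap J|>0$. For Theorem~\ref{T2}, Lebesgue's differentiation theorem provides intervals $J_n$ with $\nu(J_n)/|E\cap J_n|\to0$. Let $h_n\to0$. By Chebyshev's inequality we can choose $T_n$ and $\xi_n\in E$ such that $u_n=u^{T_n,\xi_n}$ and $w_n=w^{\xi_n}$ satisfy, on $[1,1+h_n]\times[-1,1]$,
\begin{equation}\label{sel}
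\begin{gathered}
\|u_n-w_n\|_{L^1_{t,x}}+\sum_{t=1,\,1+h_n}\|(u_n-w_n)(t)\|_{L^1_x}=o(h_n),\\
\nu_0:=\limsup h_n^{-1}\|u_n-w_n\|_{L^2_{t,x}}^2<\infty.
\end{gathered}
\end{equation}
In Theorem~\ref{T2} we have $\nu_0=0$. Along a subsequence, $w_n$ converges smoothly to a nowhere vanishing free solution $w$.

\subsection{Analysis of the Lax pair}
For $z\in\C$ and $\sigma_3=\operatorname{diag}(1,-1)$, put
\[
\bu=\begin{pmatrix}0&u\\\sigma\bar u&0\end{pmatrix},\qquad\sU=iz\sigma_3+\bu,\qquad\sV=i\sigma_3(\bu_x-\bu^2)-2z\sU.
\]
A direct computation gives
\[
\mathcal C:=\sU_t-\sV_x+[\sU,\sV]=\bu_t-i\sigma_3\bu_{xx}+2i\sigma_3\bu^3.
\]
This vanishes exactly when $u$ solves the cubic equation. For $w$ it equals $2i\sigma|w|^2\sigma_3\mathbf w$.

We mollify $u_n$ and keep the same name. Define $\Psi_n(z;t,x)\in SL_2(\C)$ by $\Psi_n(z;1,0)=I$, by $\pt_t\Psi_n=\sV\Psi_n$ on $x=0$, and by $\pt_x\Psi_n=\sU\Psi_n$. Then $\pt_t\Psi_n=(\sV+\mathsf e)\Psi_n$, where $\mathsf e_x=[\sU,\mathsf e]+\mathcal C$ and $\mathsf e|_{x=0}=0$. As the mollification is removed, $\mathcal C\to0$ in $L^1$, while $u_n$ stays bounded in $L^\infty_tL^1_x$. So we can arrange that \eqref{sel} persists and $\sup_{|z|\le n}\|\mathsf e\|_{L^1_{t,x}}=o(h_n)$.

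Let $\cT_n(z;t,x)$ solve $\pt_x\cT_n=\sU[w_n]\cT_n$ with $\cT_n|_{x=0}=I$, and let $\cT=\lim\cT_n$. Suppress $z$. By \eqref{sel} and Gronwall's inequality,
\begin{equation}\label{ends}
\Psi_n(1,x)=\cT_n(1,x)+o(h_n),\qquad\Psi_n(1+h_n,x)=\bigl(\cT_n(1+h_n,x)+o(h_n)\bigr)g_n,
\end{equation}
where $g_n=\Psi_n(1+h_n,0)$ is entire in $z$. These bounds, and the next ones, are locally uniform in $z$.

Take $H_0\in C_c^\infty(SL_2(\C))$ and $\varphi\in C_c^\infty(-1,1)$, and put $H(x,\Psi)=H_0(\Psi\cT_n(1,x)^{-1})$. Differentiate $\int\varphi H(x,\Psi_n)\,dx$ in time, and integrate the term containing $\bu_x$ by parts, using $\pt_x\Psi_n=\sU\Psi_n$. We obtain
\begin{equation}\label{weak}
\frac d{dt}\int\varphi H(x,\Psi_n)\,dx=\int\mathcal Q_n(x,\Psi_n;u_n)\,dx+O(\|\mathsf e\|_{L^1_x}).
\end{equation}
Here $\mathcal Q_n$ is a polynomial of degree two in $(u_n,\bar u_n)$ with bounded Lipschitz coefficients. Its quadratic part comes from at most two derivatives of $H$ along the flows $\Psi\mapsto e^{sB}\Psi$, with $B=O(|u_n|)$ for second derivatives and $B=O(|u_n|^2)$ for first derivatives. These flows commute with right multiplication. So the quadratic part is at most $C|\varphi||u_n|^2$, with $C$ depending only on $H_0$ and \emph{not on $z$}.

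By \eqref{sel}, the integral $\int\varphi H\,dx$ varies by $O(h_n)$. Choose $H_0\ge0$ with a strict global maximum at $I$. It follows that $\Psi_n(t,\cdot)\to\cT(1,\cdot)$ in measure, uniformly in $t\in[1,1+h_n]$. By \eqref{ends}, $g_n\to I$.

Next fix a matrix-valued $H_0$ equal to $\Psi-I$ near $I$. Taking $\varphi$ concentrated near $0$ gives $g_n=I+O(h_n)$. By Montel's theorem we may assume that $(g_n-I)/h_n$ converges to an entire function $g$. Then, uniformly in $x$,
\[
h_n^{-1}\bigl(\Psi_n(1+h_n,x)\Psi_n(1,x)^{-1}-I\bigr)\to B:=\bigl(\cT_t\cT^{-1}+\cT g\cT^{-1}\bigr)(1,x).
\]
From now on $\sU$ and $\sV$ are evaluated at $w$ and $t=1$. We have $B_x=\sU_t+[\sU,B]$. So the trace-free matrix $\cN=B-\sV$, which is entire in $z$, satisfies
\begin{equation}\label{N}
\cN_x=[iz\sigma_3+\mathbf w,\cN]+2i\sigma|w|^2\sigma_3\mathbf w.
\end{equation}

Average \eqref{weak} over $[1,1+h_n]$ and expand $\mathcal Q_n$ about $w_n$. The left side tends to $\int\varphi B\,dx$. The term $\mathcal Q_n(x,\Psi_n;w_n)$ tends to $\int\varphi\sV\,dx$, as we see by undoing the integration by parts for $(\cT,w)$. The terms linear in $u_n-w_n$ tend to zero by \eqref{sel}. Therefore
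\[
\Bigl|\int\varphi\cN\,dx\Bigr|\le C\nu_0\|\varphi\|_\infty\qquad\text{for all }z\in\C.
\]
By Liouville's theorem, $\cN$ is independent of $z$. The coefficient of $z$ in \eqref{N} shows that $\cN$ is diagonal. The off-diagonal entries of \eqref{N} then give
\begin{equation}\label{Nval}
\cN=i\sigma|w|^2\sigma_3\ne0.
\end{equation}
This is impossible if $\nu_0=0$, which proves Theorem~\ref{T2}.

\subsection{The defocusing sign}
Let $\sigma=1$ and $z=0$, so that $\Psi_n\in SU(1,1)$. The vector $\psi=\Psi_n(1,1)^{\mathsf T}$ has $\psi_1/\psi_2=e^{i\theta_n}$ with $\theta_n$ real and smooth. A generator $\left(\begin{smallmatrix}ia&b\\\bar b&-ia\end{smallmatrix}\right)$ moves this angle with velocity $2a+2\Im(be^{-i\theta_n})$. Hence $\pt_x\theta_n=2\Im(u_ne^{-i\theta_n})$, and
\[
\pt_t\theta_n=2\pt_x\Re(u_ne^{-i\theta_n})-2|u_n|^2-4\bigl(\Im(u_ne^{-i\theta_n})\bigr)^2+O(|\mathsf e|).
\]
Take $\varphi\ge0$ with integral one. By \eqref{sel}, $\int\varphi\theta_n\,dx$ varies by $O(h_n)$. So $\theta_n(1+h_n,x)-\theta_n(1,x)$ contains no multiple of $2\pi$ for large $n$, and its quotient by $h_n$ tends to the velocity generated by $B$.

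Now test the equation for $\theta_n$ against $\varphi$, average in time, and expand about $w_n$ as before. This time the part quadratic in $u_n-w_n$ is nonpositive. So the $\varphi$-average of the velocity generated by $B$ is at most that generated by $\sV$. But by \eqref{Nval} the difference of these velocities is $2|w|^2>0$. This contradiction completes the proof of Theorem~\ref{T1}.\qed

\begin{thebibliography}{99}
\bibitem{AIM} K. Aoki, T. Inui, and H. Mizutani, \emph{Failure of scattering to standing waves for a Schr\"odinger equation with long-range nonlinearity on star graph}, arXiv:1909.11332.
\bibitem{Barab} J. E. Barab, \emph{Nonexistence of asymptotically free solutions for a nonlinear Schr\"odinger equation}, J. Math. Phys. \textbf{25} (1984), 3270--3273.
\bibitem{Chen} X. Chen, \emph{Failure of fixed-profile modified scattering and generalized modified scattering for the 1D defocusing cubic NLS}, arXiv:2608.02534.
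\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. \textbf{57} (2004), 987--1014.
\bibitem{Glassey} R. T. Glassey, \emph{On the asymptotic behavior of nonlinear wave equations}, Trans. Amer. Math. Soc. \textbf{182} (1973), 187--200.
\bibitem{IT} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations: Part I}, arXiv:2205.12212.
\bibitem{Miyazaki} H. Miyazaki, \emph{The initial value scattering problem for one-dimensional defocusing nonlinear Schr\"odinger equations with subcritical long-range nonlinearities}, arXiv:2612.22410.
\bibitem{MN} J. Murphy and K. Nakanishi, \emph{Failure of scattering to solitary waves for long-range nonlinear Schr\"odinger equations}, Discrete Contin. Dyn. Syst. \textbf{41} (2021); arXiv:1906.01802.
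\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 261--290.
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{Strauss} W. A. Strauss, \emph{Nonlinear scattering theory}, in Scattering Theory in Mathematical Physics, Reidel, 1974, 53--78.
\bibitem{TY} Y. Tsutsumi and K. Yajima, \emph{The asymptotic behavior of nonlinear Schr\"odinger equations}, Bull. Amer. Math. Soc. \textbf{11} (1984), 186--188.
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, \emph{Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media}, Soviet Phys. JETP \textbf{34} (1972), 62--69.
\end{thebibliography}
\end{document}
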